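# Confluence in large planar quadrangulations: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouttier and Guitter found the joint law of the six lengths that describe a geodesic triangle in a large random planar quadrangulation, and the corresponding law for a minimal separating loop. We give a short proof of their exact generating functions and of the limit laws. Only the easy direction of the coding by labeled maps is used, and a count replaces the converse. The enumeration comes down to subtracting two copies of the recursion for labeled trees and summing a telescoping $3\times3$ determinant.

## 1. Introduction

A uniform planar quadrangulation with $n$ faces, with distances divided by $n^{1/4}$, converges to the Brownian map [1,2]. In that space, geodesics aimed at a typical point merge before they reach it [3]. The triangle spanned by three random vertices $v_1,v_2,v_3$ therefore consists of three common parts and an open part with three sides. A shortest loop through $v_3$ separating $v_1$ from $v_2$ likewise has a common part and an open part.

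Bouttier and Guitter [4] computed the laws of all these lengths and of the enclosed areas. Their main result expresses the six lengths of the triangle through six variables $S_i',S_i''$ ($i=1,2,3$), whose limiting distribution function is $\mathcal L[27\,\mathcal Y(S_1',S_2',S_3';\alpha)\,\mathcal Y(S_1'',S_2'',S_3'';\alpha)]$. Here

$$\mathcal Y(S,T,U;\alpha)=\frac1{3\alpha}\,\frac{\sinh\alpha S\,\sinh\alpha T\,\sinh\alpha U\,\sinh\alpha(S+T+U)}{\sinh\alpha(S+T)\,\sinh\alpha(T+U)\,\sinh\alpha(U+S)},\tag{1.1}$$

$$\mathcal L[f]=\frac1{\mathrm i\sqrt\pi}\int_{\mathcal C}e^{\Lambda}f\,d\Lambda,\qquad \alpha=\alpha(\Lambda)=\sqrt{3/2}\,\Lambda^{1/4},\tag{1.2}$$

and $\mathcal C$ is the contour $\Lambda=1-|y|+\mathrm iy$, with $y$ increasing through $\mathbb R$. Folding $\mathcal C$ onto the negative axis and setting $\Lambda=-\xi^2$ gives the integral used in [4].

The derivation in [4] rests on two results of the earlier paper [5]. The first is a coding of triply-pointed quadrangulations. It applies Miermont's extension [6] of the Cori–Vauquelin–Schaeffer bijection [7], then determines which labeled maps can occur, degenerate cases included. The second is a set of product formulas for three series $\tilde X$, $X$ and $Y$, the last of which is checked against a recursion in its indices. Later treatments [8,9] follow the same pattern. Bouttier, Guitter and Miermont [10] give a geometric form of the decomposition, whose hard step is again the passage from the map to its pieces.

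We keep the labeled maps, the cuts and the geodesics of [4,5], and shorten both steps.

- We go only from labeled maps to quadrangulations. This construction is injective, and it is onto because the two families have the same size. Neither the inverse construction nor a classification of its output is needed.
- We compute the three series directly from the recursion for trees. Two of them are ratios of differences of its solutions, and $Y$ is a ratio of two determinants. None of the three formulas has to be known in advance.

The only result on quadrangulations that we assume is Tutte's [11]: the number of rooted ones with $n$ faces is $\frac{2\cdot3^n}{(n+1)(n+2)}\binom{2n}{n}$. Such a map has $n+2$ vertices and $4n$ oriented edges, and marking three distinct vertices destroys all symmetries. The number of triply-pointed quadrangulations is thus

$$N_n=\frac{3^n}{2}\binom{2n}{n}\sim\frac{12^n}{2\sqrt{\pi n}}.\tag{1.3}$$

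Section 2 treats triangles: the construction in Section 2.1, the enumeration in Section 2.2 and the limit in Section 2.3. Section 3 applies the same tools to loops. Section 4 extracts the main marginal laws, and Section 5 comments on the method.

## 2. Geodesic triangles

### 2.1. Combinatorics

*The closure of a labeled map*

We first recall, with its justification, the elementary half of the construction of [6,7]. A *labeled map* is a planar map whose vertices carry integers $\ell(v)$ differing by at most one along each edge. We follow the contour of a face with the face on our left.

Inside each face, add a vertex, the *source*, labeled one less than the minimal label of that face. The *successor* $\sigma(c)$ of a corner $c$ with label $\ell$ is the next corner of the face with label $\ell-1$, or the source if there is none. Join every corner to its successor by an arch, drawn alongside the contour when the successor is a corner. The corners that such an arch passes have labels at least $\ell$, so their successors come no later than $\sigma(c)$. Hence the arches do not cross.

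A face of degree $k$ is cut by its $k$ arches into $k$ regions, one along each step $c\to c^+$ of the contour. According as the label decreases, stays constant or increases in this step, $\sigma(c)$ equals $c^+$, $\sigma(c^+)$ or $\sigma^2(c^+)$, and the region has 2, 3 or 4 sides. Erasing an edge of the labeled map thus merges two triangles, or a 2-gon and a 4-gon. Erasing all of them leaves a quadrangulation, the *closure*, with one face per erased edge. It has three properties.

**(P1)** *The closure and its labels determine the labeled map.* In a face labeled $(\ell,\ell-1,\ell,\ell-1)$, the erased edge is the diagonal between the labels $\ell$. In a face labeled $(\ell+1,\ell,\ell-1,\ell)$, it doubles the side that leaves $\ell+1$ clockwise.

**(P2)** *If $d$ is the graph distance in the closure, then*

$$\ell(v)=\min_{\text{sources }v_*}\big(d(v,v_*)+\ell(v_*)\big).\tag{2.1}$$

Indeed, labels change by one along each arch, and they decrease along the *chain* $c,\sigma(c),\sigma^2(c),\dots$ leading from any corner to a source. In particular, chains are geodesics.

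For the third property, cut the contour of a face at two corners, into arcs $I$ and $J$ that begin with these corners. An arc with minimal label $1-a$ is said to have *depth* $a$.

**(P3)** *If $I$ and $J$ have depths $a\le b$, the chains from their first corners share their last $b-a$ edges and no others.* A chain visits the first corner bearing each successive lower label. So the chain from $J$ stays in $J$ until it goes to the source. The chain from $I$ stays in $I$ down to label $1-a$. It then joins the other chain at the first label $-a$ of $J$, or at the source if $a=b$.

Up to their junction, the two chains form a curve across the face that separates $I$ from $J$. If $a<b$, the common part lies on the side of $J$, since no arch of this curve passes the end of $J$. When both cuts are at the same corner, labeled $0$, we regard $I$ as an empty arc of depth $0$, and (P3) still holds.

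*Diagrams and their geodesics*

Let $(i,j,k)$ run over the cyclic permutations of $(1,2,3)$. A *skeleton* consists of three labeled paths $p_{ij}$ from a vertex $o'$ to a vertex $o''$, otherwise disjoint, each with minimal label $0$. The path $p_{ij}$ has a face $f_i$ on its left and a face $f_j$ on its right. A *diagram* is a skeleton with a labeled plane tree, possibly reduced to its root, grafted in each corner. We call $v_i$ the source of $f_i$.

Paths of length zero are allowed, and force $o'=o''$. If both $p_{ki}$ and $p_{ij}$ have length zero, then $f_i$ is absent and we put $v_i=o'$. The diagram without edges serves only as the constant term of our series.

Mark the first vertex $w_{ij}$ labeled $0$ on each $p_{ij}$. Group each step of a contour along the skeleton with the tree grafted in the corner from which the step starts. The marks then split the diagram into two halves, with $n'$ edges on the side of $o'$ and $n''$ on the side of $o''$. They also cut the contour of $f_i$ into two arcs, one in each half. Call their depths $s_i'$ and $s_i''$, both $0$ if $f_i$ is absent. The label of $v_i$ is $-s_i$, where $s_i=\max(s_i',s_i'')$.

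Let $\gamma_{ij}$ be the union of the chains in $f_i$ and $f_j$ that start from the cuts at $w_{ij}$. It joins $v_i$ to $v_j$ and has length $s_i+s_j$. Every path from $v_i$ to $v_j$ meets the skeleton, where labels are non-negative, so none is shorter. Thus $\gamma_{ij}$ is a geodesic.

Apart from the marks, the vertices of these chains have negative labels. They are therefore sources, or lie inside grafted trees, each of which belongs to a single arc. Moreover, $w_{ki}=w_{ij}$ only if one of the two arcs of $f_i$ is empty. By (P3), $\gamma_{ki}$ and $\gamma_{ij}$ meet exactly along a segment ending at $v_i$. Write $\delta_i$ for its length, $d_{ij}$ for $d(v_i,v_j)$, and $d_{ij}'$ for the length of the part proper to $\gamma_{ij}$. Then

$$d_{ij}=s_i+s_j,\qquad \delta_i=|s_i'-s_i''|,\qquad d_{ij}'=\min(s_i',s_i'')+\min(s_j',s_j'').\tag{2.2}$$

Unless one half is empty, the proper parts form a simple cycle separating the two halves. Its two sides then contain $n'$ and $n''$ faces, and the sign of $s_i'-s_i''$ tells which side holds the common part ending at $v_i$.

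Finally, *the closure is injective on diagrams*. The triply-pointed quadrangulation determines the $s_i$ by (2.2). It then determines the labels $\ell(v)=\min_i(d(v,v_i)-s_i)$ by (2.1). If some $v_i$ is not a source, its term is at least $\ell(v)$ and does not affect the minimum. By (P1) we recover the labeled map, and the positions of the $v_i$ identify the faces and the paths $p_{ij}$.

### 2.2. Generating functions

*Trees*

Give each edge a weight $g$. Let $R_\ell$ count planted trees with root label $\ell$ and all labels positive, so that $R_0=0$. Decomposing at the root gives, for $\ell\ge1$,

$$1/R_\ell=1-g\,(R_{\ell-1}+R_\ell+R_{\ell+1}).\tag{2.3}$$

This determines the $R_\ell$ order by order in $g$. The solution is due to Bouttier, Di Francesco and Guitter [12], and is quickly verified. Define power series $R$ and $x$ by $R=1+3gR^2$ and $x=gR^2(1+x+x^2)$. Put $\kappa=(1-x)(1-x^2)$ and

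$$r(z)=R\,\frac{(1-z)(1-x^3z)}{(1-xz)(1-x^2z)}=R\,\big(1-\kappa h(z)\big),\qquad h(z)=\frac z{(1-xz)(1-x^2z)}.$$

With $\bar h(z)=z/((1-z)(1-x^3z))$, we also have $R/r(z)=1+\kappa\bar h(z)$. Since $x(1-x)h(z)=\frac1{1-xz}-\frac1{1-x^2z}$, the sum $h(z/x)+h(z)+h(xz)$ telescopes to $\bar h(z)/(gR^2)$. Therefore

$$1/r(z)+g\,\big(r(z/x)+r(z)+r(xz)\big)=1/R+3gR=1.$$

So for an indeterminate $z$, the sequence $r(x^\ell z)$ satisfies (2.3) at every integer $\ell$. As $r(1)=0$, we get $R_\ell=r(x^\ell)$.

*One path: a difference of two solutions*

Consider a path whose grafted trees must have labels greater than $-s$ on the left and greater than $-t$ on the right. With our grouping convention, a step from label $\ell$ to label $m$ has weight $gR_{\ell+s}R_{m+t}$. Let $\tilde X_{\ell;s,t}$ count the paths that start at label $\ell\ge0$ and stop on first reaching $0$. Let $X_{s,t}$ count the non-negative paths from $0$ to $0$, and set

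$$Y_{s,t,u}=\sum_{\ell\ge0}\tilde X_{\ell;s,t}\,\tilde X_{\ell;t,u}\,\tilde X_{\ell;u,s}.$$

Replace $R_{\ell+s},R_{\ell+t},R_{\ell+u}$ by $A_\ell=r(x^\ell z_1)$, $B_\ell=r(x^\ell z_2)$, $C_\ell=r(x^\ell z_3)$. The three generating functions become power series in $g$ with coefficients polynomial in the $z_i$. We may thus compute with indeterminates and substitute $(z_1,z_2,z_3)=(x^s,x^t,x^u)$ in the final products. Equal or vanishing indices then need no separate treatment.

Subtracting the recursions (2.3) for $A$ and $B$, we find that $D_\ell=A_\ell-B_\ell$ satisfies

$$D_\ell=gA_\ell B_\ell\,(D_{\ell-1}+D_\ell+D_{\ell+1}).\tag{2.4}$$

Removing the first step of a path gives $\tilde X_\ell=gA_\ell\sum_{|m-\ell|\le1}B_m\tilde X_m$ for $\ell\ge1$. By (2.4), the sequence $D_\ell/B_\ell$ solves the same linear system. Because of the factor $g$, a power series solution is determined by its value at $\ell=0$. Since $\tilde X_0=1$,

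$$\tilde X_\ell=\frac{A_\ell/B_\ell-1}{A_0/B_0-1}.\tag{2.5}$$

Cutting a non-negative path at its returns to $0$, and using (2.5) and (2.4), we obtain

$$1/X=1-gA_0\,(B_0+B_1\tilde X_1)=gA_0B_0\,D_{-1}/D_0.\tag{2.6}$$

*Three paths: a telescoping determinant*

Let $\mathbf r_\ell$ be the column $(A_\ell,B_\ell,C_\ell)$, let $\mathbf r_\ell^{-1}$ be the column of inverses, and let $\mathbf 1=(1,1,1)$. Put

$$V_\ell=\det(\mathbf 1,\mathbf r_\ell,\mathbf r_\ell^{-1}),\qquad W_\ell=\det(\mathbf 1,\mathbf r_{\ell-1},\mathbf r_\ell).$$

Vandermonde's formula gives $V_\ell=(A_\ell/B_\ell-1)(B_\ell/C_\ell-1)(C_\ell/A_\ell-1)$. By (2.5), the $\ell$-th term of $Y$ is thus $V_\ell/V_0$. Substituting (2.3) in the last column of $V_\ell$ gives $V_\ell=g(W_\ell-W_{\ell+1})$. Also $W_\ell\to0$ as a power series, because $\mathbf r_\ell\to R\mathbf 1$. Hence

$$Y=g\,W_0/V_0.\tag{2.7}$$

It remains to factor these expressions. From the definition of $h$,

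$$r(z)-r(z')=-R\kappa\,\frac{(z-z')(1-x^3zz')}{(1-xz)(1-x^2z)(1-xz')(1-x^2z')},$$

which takes care of (2.5), (2.6) and $V_0$. Next, $W_0=R^2\kappa^2\det(1,h(z_i/x),h(z_i))$. Multiply row $i$ by $P(z_i)$, where $P(z)=(1-z)(1-xz)(1-x^2z)$. The rows become $(P(z),\,z(1-x^2z)/x,\,z(1-z))$. Column operations reduce them to $(1-x^3z^3,\,z,\,z^2)$ and bring out a factor $-(1-x^2)/x$. With $\Delta=(z_1-z_2)(z_2-z_3)(z_3-z_1)$, we get

$$W_0=-R^2\kappa^2\,\frac{1-x^2}{x}\,\frac{\Delta\,(1-x^3z_1z_2z_3)}{\prod_iP(z_i)},\qquad V_0=-\kappa^3\,\frac{\Delta\,\prod_{i<j}(1-x^3z_iz_j)}{\prod_iP(z_i)(1-x^3z_i)}.$$

Write $[k]=[k]_x=(1-x^k)/(1-x)$, so that $gR^2=x/[3]$. Equations (2.5)–(2.7) become the formulas of [5]:

$$\begin{aligned}
\tilde X_{\ell;s,t}&=\frac{x^\ell\,[s+1][s+2][t][t+3][2\ell+s+t+3]}{[s+t+3][\ell+s+1][\ell+s+2][\ell+t][\ell+t+3]}\quad(\ell\ge1),\\
X_{s,t}&=\frac{[3][s+1][t+1][s+t+3]}{[s+3][t+3][s+t+1]},\\
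Y_{s,t,u}&=\frac{[s+3][t+3][u+3][s+t+u+3]}{[3][s+t+3][t+u+3][u+s+3]}.
\end{aligned}\tag{2.8}$$

*Application to triangles*

Cut each $p_{ij}$ at its first and last labels $0$. The three initial portions together are counted by a factor $Y$, and each middle portion by a factor $X$. The three final portions, read backwards, give another $Y$, since $Y$ is symmetric in its indices. With the weight $(g')^{n'}(g'')^{n''}$, the diagrams whose depths are bounded by given integers $s_i',s_i''\ge0$ are therefore counted by

$$F=Y_{s_1',s_2',s_3'}(g')\;\big(X_{s_1'',s_2''}X_{s_2'',s_3''}X_{s_3'',s_1''}Y_{s_1'',s_2'',s_3''}\big)(g'').\tag{2.9}$$

Now take $g'=g''=g$ and send the bounds to infinity. The series of all diagrams is

$$\frac{1+x+x^2}{(1-x)^2}=\frac1{1-3gR^2}=\frac12\Big(1+\frac1{\sqrt{1-12g}}\Big)=1+\sum_{n\ge1}N_n\,g^n.\tag{2.10}$$

By (1.3), the closure is an injection between finite sets of the same size, hence a bijection. We have proved the following.

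**Theorem 1.** *Every triply-pointed quadrangulation is the closure of exactly one diagram. Its geodesic triangle $(\gamma_{12},\gamma_{23},\gamma_{31})$ has the lengths (2.2) and delimits areas $n'$ and $n''$. The quadrangulations whose depths are at most $s_i',s_i''$ have generating function $F-1$, given by (2.8) and (2.9).*

To fix the depths exactly, take a finite difference in each bound, with $F=0$ when a bound is negative. This gives Eq. (4.4) of [4].

### 2.3. Continuum limit

We extract coefficients on a Hankel contour, as was done for labeled trees in [13]. Solving (2.10) for $x$ gives

$$x=\frac{1-\theta}{1+\theta},\qquad \theta^{-2}=\frac13\Big(1+\frac2{\sqrt{1-12g}}\Big).$$

On $\Omega=\mathbb C\setminus[1/12,\infty)$ we have $\operatorname{Re}\theta^{-2}>1/3$. So $\theta$ is analytic there, with $|\theta|<\sqrt3$ and $|\arg\theta|<\pi/4$. It follows that $|x|<1$ and

$$\frac{|1-x|}{1-|x|}\le\frac{2\,|1-x|}{1-|x|^2}=\frac{|\theta|\,|1+\theta|}{\operatorname{Re}\theta}<4 .$$

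Consequently $\frac14[k]_{|x|}\le|[k]_x|\le[k]_{|x|}$. Now $[k]_{|x|}$ is non-decreasing in $k$, and $[k]_{|x|}/k$ is non-increasing. Pairing the factors in (2.8), we find an absolute constant $K$ such that, on all of $\Omega$,

$$|X_{s,t}|\le K,\qquad |Y_{s,t,u}|\le K\min\Big(s+t+u+3,\frac1{|1-x|}\Big),\qquad |\tilde X_{\ell;s,t}|\le K\,\frac{2\ell+s+t+3}{s+t+3}.\tag{2.11}$$

Fix $\mu\ge0$ and positive numbers $S_i',S_i''$. For a uniform triply-pointed quadrangulation with $n$ faces, let

$$E_n=\mathbb E\Big[e^{-\mu n'/n}\prod_{i=1}^3\mathbf 1\{s_i'\le S_i'n^{1/4},\ s_i''\le S_i''n^{1/4}\}\Big].$$

By Theorem 1, $N_nE_n$ is the coefficient of $g^n$ in $F$, taken with the corresponding integer bounds, $g'=ge^{-\mu/n}$ and $g''=g$. This function of $g$ is analytic on $\Omega$, and it is uniformly $O(n^{1/2})$ there by (2.11). We may therefore open Cauchy's contour into $g=(1-\Lambda/n)/12$ with $\Lambda\in\mathcal C$. For $n\ge2$ this gives

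$$E_n=\frac{12^n}{nN_n}\,\frac1{2\pi\mathrm i}\int_{\mathcal C}F\,(1-\Lambda/n)^{-n-1}\,d\Lambda,\qquad \frac{12^n}{nN_n}\sim2\sqrt\pi\,n^{-1/2}.$$

On $\mathcal C$ we have $|1-\Lambda/n|^{-n-1}\le(1+(|y|-1)/n)^{-n-1}$, which is $O((1+|y|)^{-2})$ uniformly in $n\ge2$.

For fixed $\Lambda$ we have $\theta\sim\alpha n^{-1/4}$, so $x^s\to e^{-2\alpha S}$ when $s\sim Sn^{1/4}$. By (2.8), $X\to3$ and $n^{-1/4}Y\to\mathcal Y$. At $g'$ the same holds with $\Lambda+\mu$ in place of $\Lambda$. Dominated convergence gives

$$E_n\longrightarrow\mathcal L\big[27\,\mathcal Y(S_1',S_2',S_3';\alpha(\Lambda+\mu))\;\mathcal Y(S_1'',S_2'',S_3'';\alpha(\Lambda))\big].\tag{2.12}$$

By (2.11), $\alpha\mathcal Y$ is bounded, and by (1.1) it tends to $1/6$ when $S,T,U\to\infty$. At $\mu=0$, the right side of (2.12) thus tends to $\mathcal L[\frac12\Lambda^{-1/2}]$ as the bounds grow, and this equals $1$ by Hankel's formula. The rescaled depths are therefore tight, and (2.12) identifies every subsequential limit.

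**Theorem 2.** *As $n\to\infty$, the six depths divided by $n^{1/4}$ and the area fraction $n'/n$ converge jointly in law. The limit is given by (2.12). Through (2.2), it yields the joint limit law of the six lengths of the triangle, of the sides on which the common parts lie, and of the two areas.*

Densities follow by differentiating under the integral, since the derivatives of $\mathcal Y$ grow at most polynomially along $\mathcal C$. For $\mu=0$ this is Eq. (4.5) of [4].

## 3. Minimal separating loops

### 3.1. Combinatorics and generating functions

A closed path through $v_3$ is *separating* if it meets every continuous curve from $v_1$ to $v_2$ on the sphere. Let $l_{123}$ be the minimal length of such a path.

Consider labeled trees with two distinct marked vertices $v_1,v_2$, such that the branch from $v_1$ to $v_2$ has minimal label $0$. Call the source $v_3$ and its label $-u$. By (P2) the labels are $d(\cdot,v_3)-u$. The closure is thus injective by (P1), which uses only differences of labels. There are $\frac{3^n}{n+1}\binom{2n}n\cdot\frac{(n+1)n}{2n}=N_n$ such trees with $n$ edges, so it is again a bijection. This is Schaeffer's bijection [7].

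Let $s$ and $t$ be the labels of $v_1$ and $v_2$, and let $w$ be the first vertex labeled $0$ on the branch. As in Section 2.1, $w$ splits the tree into halves with $n'$ and $n''$ edges. Let $a',b'$ be the depths of the arcs to the left and right of the branch before $w$, and $a'',b''$ those after $w$. Put $u'=\max(a',b')$ and $u''=\max(a'',b'')$, so that $u=\max(u',u'')$.

Cut the contour at $w$, on both sides of the branch. The two chains from these cuts form a loop of length $2u$. It meets the branch only at $w$, where it either crosses the branch or passes through one of its ends, so it is separating. Any separating loop meets the branch, whose vertices are at distance at least $u$ from $v_3$. Our loop is therefore minimal, and

$$d_{13}=s+u,\qquad d_{23}=t+u,\qquad l_{123}=2u.\tag{3.1}$$

By (P3), its common part and its open part have lengths

$$\delta_{\rm loop}=|u'-u''|,\qquad l_{123}'=2\min(u',u'').\tag{3.2}$$

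The open part delimits areas $n'$ and $n''$, and the common part lies on the side of $v_1$ when $u'>u''$.

Cutting the contour at $v_1$ and $v_2$ instead gives geodesics from these vertices to $v_3$. By (P3) again, their common part has length

$$\delta=|\max(a',a'')-\max(b',b'')|.\tag{3.3}$$

Finally, cut the branch at its first and last labels $0$. The trees with given $s,t$ and with depths at most $a',b',a'',b''$ are counted, apart from the constant term, by

$$\tilde X_{s;a',b'}(g')\;\big(X_{a'',b''}\,\tilde X_{t;b'',a''}\big)(g'').\tag{3.4}$$

The series $H_{\rm loop}$ of [4] is the case $a'=a''$, $b'=b''$, and the series $\bar H_{\rm loop}$ is the case $a'=b'$, $a''=b''$.

### 3.2. Continuum limit

Take $(s,a,b)\sim(S,T,U)\,n^{1/4}$ with $T,U>0$, and $g$ as in Section 2.3. By (2.8),

$$\tilde X_{s;a,b}\to\frac{\sinh^2\alpha T\,\sinh^2\alpha U\,\sinh\alpha(2S+T+U)}{\sinh\alpha(T+U)\,\sinh^2\alpha(S+T)\,\sinh^2\alpha(S+U)}=3\,\partial_S\mathcal Y(S,T,U;\alpha).$$

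The equality is seen by writing (1.1) as

$$3\alpha\,\mathcal Y=\frac{\sinh\alpha T\,\sinh\alpha U}{\sinh\alpha(T+U)}\Big(1-\frac{\sinh\alpha T\,\sinh\alpha U}{\sinh\alpha(S+T)\,\sinh\alpha(S+U)}\Big).$$

By (2.11), the Riemann sum $n^{-1/4}\sum_{s\le Sn^{1/4}}\tilde X_{s;a,b}$ is uniformly bounded on $\Omega$ and tends to $3\mathcal Y$. Sum (3.4) over $s$ and $t$ in this way and divide by $n^{1/2}$. The result is uniformly bounded and tends to $3\mathcal Y\cdot3\cdot3\mathcal Y$, so the argument of Section 2.3 applies unchanged.

**Theorem 3.** *The minimal separating loop and the two geodesics above have the lengths (3.1)–(3.3), and are enumerated by (3.4). Jointly with $n'/n$, the vector $n^{-1/4}(s,a',b';\,t,a'',b'')$ has the same limit law (2.12) as the six rescaled depths of the triangle.*

## 4. Marginal laws

The limit laws listed in [4] are marginals or conditionals of those in Theorems 2 and 3. The principal ones need only two special values of (1.1):

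$$6\alpha\,\mathcal Y(S,\infty,\infty;\alpha)=1-e^{-2\alpha S},\qquad 6\alpha\,\mathcal Y(\infty,U,U;\alpha)=\tanh\alpha U.$$

All lengths in this section are rescaled limits.

*Confluence of geodesics.* The pair $(S_1',S_1'')$ has density $\mathcal L[3e^{-2\alpha(S_1'+S_1'')}]$. Hence $\delta_1=|S_1'-S_1''|$ has density

$$\mathcal L\Big[\frac3{2\alpha}\,e^{-2\alpha\delta_1}\Big].$$

For two independent exponential variables of equal rate, the mean gap is twice the mean minimum. So by (2.2), the three parts of $\gamma_{12}$ have equal means, each one third of the mean distance.

*Confluence of loops.* The pair $(U',U'')$ has distribution function $\mathcal L[\frac3{4\alpha^2}\tanh\alpha U'\tanh\alpha U'']$. By (3.2), the joint density of $\delta_{\rm loop}$ and the open length $L'$ is

$$\mathcal L\Big[\frac{3}{4\cosh^2(\alpha L'/2)\,\cosh^2\big(\alpha(L'/2+\delta_{\rm loop})\big)}\Big].$$

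*Areas.* Removing the bounds in (2.12) shows that the area fraction $\eta$ has Laplace transform $\mathcal L[\frac12\Lambda^{-1/4}(\Lambda+\mu)^{-1/4}]$. By the convolution theorem, its density is $\sqrt\pi\,\Gamma(1/4)^{-2}\,\eta^{-3/4}(1-\eta)^{-3/4}$, for triangles and for loops alike.

## 5. Conclusion and discussion

The proof rests on two observations. The first is that the total count (2.10), which is needed anyway for normalization, also proves that the closure is onto. The identity itself appears in [5], and [10] deduces a more general one from its bijection. Here the implication runs the other way.

The second is that the triple product defining $Y$ is a Vandermonde determinant, which the tree recursion turns into a discrete derivative. The factorization of $W_0$ is a degenerate case of the Frobenius–Stickelberger formula [14], and it accounts for the factor $[s+t+u+3]$. Several derivations of $X$ are already given in [5], and we claim no novelty for that series. We have not found (2.7) in the literature.

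As in [4], the theorems concern the geodesics and loops formed by chains of successors. That other choices of geodesics, or other families of maps, give the same limits is stated there as an expectation, and we do not address it.
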